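\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\MA}{\operatorname{MA}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}

\title{Geodesic Rays from K\"ahler--Ricci Trajectories\\ via the Maximum Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a Fano manifold with no K\"ahler--Einstein metric. Darvas and He showed that every
K\"ahler--Ricci trajectory on $X$ has a weakly asymptotic bounded geodesic ray, that Ding's
functional decreases on this ray, and that the ray detects Tian's exponent $n/(n+1)$. We give a
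short proof of their full theorem, based on two maximum principles for the volume form. It uses
neither Perelman's estimates, the Harnack inequality for the flow, convexity of the K--energy, nor
the openness theorem. It also shows that the ray is continuous and is a locally uniform limit of
geodesic segments.
\end{abstract}

\section{Introduction and Main Results}

Let $X$ be a Fano manifold of dimension $n$, and let $\omega$ be a K\"ahler form cohomologous to
$\Ric\omega$. The K\"ahler metrics in this class are described by the potentials
$$\cH=\{u\in C^\infty(X):\ \omega_u:=\omega+\ddbar u>0\}.$$
We also use the larger space $\cH_0=\PSH(X,\omega)\cap L^\infty(X)$, and write
$\|u\|=\sup_X|u|$, $V=\int_X\omega^n$ and $\MA(u)=\omega_u^n/V$.

For $p\ge1$, a smooth path $t\mapsto w_t\in\cH$ has $L^p$ length
$\int(\int_X|\dot w_t|^p\MA(w_t))^{1/p}dt$. The resulting path length distance $d_p$ extends to a
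metric on $\cH_0$ \cite{Da15}. A curve $t\mapsto w_t$ is a \emph{$d_p$--geodesic} if
$d_p(w_t,w_{t'})=c|t-t'|$ for a constant $c>0$, its speed.

Let $\mu$ be the smooth volume form of mass one with $\Ric\mu=\omega$. Thus
$\mu=e^{f_\omega}\omega^n$, where $f_\omega$ is the normalized Ricci potential. The Aubin--Mabuchi
energy and Ding's functional on $\cH_0$ are
$$AM(u)=\frac1{(n+1)V}\sum_{k=0}^n\int_Xu\,\omega^k\wedge\omega_u^{n-k},\qquad
\cF(u)=-AM(u)-\log\int_Xe^{-u}\mu .$$
The subsets of $\cH$ and $\cH_0$ on which $AM$ vanishes are denoted by $\cH_{AM}$ and
$\cH_{0,AM}$. A \emph{K\"ahler--Ricci trajectory} is a smooth curve
$[0,\infty)\ni t\mapsto r_t\in\cH_{AM}$ with
$$\partial_t\,\omega_{r_t}=-\Ric\omega_{r_t}+\omega_{r_t}.$$
One starts from every point of $\cH_{AM}$ \cite{Cao}. Following \cite{DH}, a $d_p$--geodesic ray is
\emph{weakly asymptotic} to $t\mapsto r_t$ if, for some $t_j\to\infty$, there are $d_p$--geodesic
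segments from $r_0$ to $r_{t_j}$ which $d_p$--converge to the ray at each fixed time, when all these
curves are run at unit speed.

Motivated by a conjecture going back to La Nave and Tian \cite{LT}, Darvas and He proved the
following result \cite[Theorem 2]{DH}. Throughout, ``decreasing'' means non-increasing.

\begin{maintheorem}\label{main}
Assume that $\cH$ contains no K\"ahler--Einstein potential, and let $t\mapsto r_t\in\cH_{AM}$ be a
K\"ahler--Ricci trajectory. There is a curve $[0,\infty)\ni t\mapsto u_t\in\cH_{0,AM}$ with
$u_0=r_0$ that is, for every $p\ge1$, a $d_p$--geodesic ray weakly asymptotic to $t\mapsto r_t$, and
has the following properties.
\begin{itemize}
\item[(i)] The function $t\mapsto\cF(u_t)$ is decreasing. It is strictly decreasing if $X$ has no
non-zero holomorphic vector field.
\item[(ii)] As $t\to\infty$, the potentials $u_t-\sup_X(u_t-u_0)$ decrease pointwise to some
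$u_\infty\in\PSH(X,\omega)$ with $\int_Xe^{-\frac n{n+1}u_\infty}\omega^n=\infty$.
\end{itemize}
\end{maintheorem}

Our purpose is to give a simpler proof. It rests on three observations.
\begin{enumerate}
\item Along the flow, the parabolic maximum principle bounds $\log(\MA(r_t)/\mu)$ linearly in
terms of $\max_{t'\le t}\|r_{t'}-r_0\|$. We therefore stop the flow when $\|r_t-r_0\|$
\emph{first} reaches $j$.
\item Along an $\varepsilon$--geodesic, the density $\MA(w_t)/\mu$ is the squared length of a
holomorphic $1$--form on a manifold with $\Ric\ge0$. By Bochner's formula its logarithm is
subharmonic. The linear bound thus passes from the endpoints to the whole segment, and the
segments subconverge uniformly.
\item One lower bound for $\int_Xe^{-\beta u_t}\mu$, valid for all $\beta\in[0,1]$, gives both (i)
and (ii). For (i) take $\beta=1$. For (ii) take $\beta=\frac n{n+1}+\frac At$ and use dominated
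convergence.
\end{enumerate}
The argument gives a little more than Theorem \ref{main}. The ray is continuous on
$[0,\infty)\times X$, and in the parametrization $\|u_t-u_0\|=t$ it satisfies
$\omega_{u_t}^n\le Ce^{3t}\omega^n$.

The proof in \cite{DH} relies on Perelman's estimates \cite{SeT}, the Harnack inequality for the flow
\cite{Ru} (hence on the uniform Sobolev inequality), convexity of the K--energy \cite{BB},
compactness under an entropy bound \cite{BBEGZ}, and the openness theorem \cite{Be13,GZ}. None of
these is used here. We keep Chen's construction of geodesics, the basic properties of $d_p$, and
Berndtsson's convexity theorem. We add two standard facts about the Monge--Amp\`ere equation on a
fixed manifold: Ko\l odziej's equicontinuity estimate, needed only for bounded densities, and the
smoothness of bounded K\"ahler--Einstein potentials. The latter replaces the convergence theory of
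the flow. These inputs are stated in Section 2.1. No result of \cite{DH} is used. In particular
we neither need nor reprove the comparison of $\|r_t\|$ with $d_p(r_0,r_t)$ at all times given in
\cite[Theorem 1]{DH}.

Several ingredients have precedents. The plan of taking a limit of segments from $r_0$ to
$r_{t_j}$, and of carrying integral bounds to the limit by Berndtsson's theorem, is that of
\cite{DH}. The integral bound at $r_{t_j}$ is Tian's argument \cite{Ti}, adapted to the flow by
Rubinstein \cite{Ru}. Chen, Li and P\u aun \cite[Section 5]{CLP} computed the Laplacian of the
logarithmic density along $\varepsilon$--geodesics in order to study the K--energy, and Proposition
\ref{chord} is a pointwise relative of their result. Darvas and Lu \cite{DL} used second order
estimates on segments that scale well along rays. Ko\l odziej's estimate was applied to the flow,
together with Perelman's estimates, by Guo, Phong and Sturm \cite{GPS}. Test functions like the one
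in Proposition \ref{flow} are standard for parabolic Monge--Amp\`ere equations; see for instance
\cite[Section 4]{CHT}. Recently Klemyatin \cite{Kl} proved a Harnack inequality on $[0,T]\times X$,
and convergence of bounded trajectories, without Perelman's estimates. His tools are an ABP argument,
a Moser--Trudinger inequality and a gradient estimate. For later work on rays asymptotic to this and
other flows, see \cite{CHT,Hi,Xia,Lam}.

\section{Preliminaries}

For $u\in\cH$ we put
$$\rho(u)=\log\frac{\MA(u)}{\mu},\qquad b=\sup_X\rho(0),$$
so that $\Ric\omega_u=\omega-\ddbar\rho(u)$. For $u\in\cH_0$ and $\beta\in[0,1]$ we put
$$\cL_\beta(u)=-\log\int_Xe^{-\beta u}\mu .$$
Then $\cL_\beta(0)=0$, and $\cL_1=\cF$ on $\cH_{0,AM}$.

\subsection{Background Results}

If $u_k\to u$ uniformly in $\cH_0$, then $\MA(u_k)\to\MA(u)$ weakly and $AM(u_k)\to AM(u)$
\cite{BT}. Clearly also $\cL_\beta(u_k)\to\cL_\beta(u)$. We use these facts without comment.

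Let $\Sigma=\{s\in\mathbb C:0\le\operatorname{Re}s\le\ell\}/i\mathbb Z$, and let
$\pi:\Sigma\times X\to X$ be the projection. A curve $[0,\ell]\ni t\mapsto w_t$ is identified with
the function $w(s,x)=w_{\operatorname{Re}s}(x)$. We call it a \emph{subgeodesic} if $w$ is
continuous, and $\pi^*\omega$--plurisubharmonic in the interior. A subgeodesic is convex in $t$. It
is a \emph{weak geodesic} if moreover $(\pi^*\omega+\ddbar w)^{n+1}=0$. A weak geodesic lies above
every subgeodesic with smaller or equal boundary values, and $AM$ is affine along it
\cite[Section 2]{Be15}.

\begin{itemize}
\item[\bf(A)] \emph{Geodesics} (Chen \cite{Ch}, see also \cite{Bl}). Any $w_0,w_\ell\in\cH$ are
joined by a unique weak geodesic $w$. It is the uniform limit, as $\varepsilon\to0$, of smooth curves
$w^\varepsilon$ in $\cH$ with the same endpoints, which satisfy
\begin{equation}\label{eps}
\Theta:=\pi^*\omega+\ddbar w^\varepsilon>0,\qquad
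\Theta^{n+1}=\varepsilon\, i\,ds\wedge d\bar s\wedge\pi^*\mu\quad\text{on }\Sigma\times X.
\end{equation}
Any smooth volume form on $X$ may be used on the right. The theorem is often stated with the volume
form of a K\"ahler metric in $[\omega]$, and $V\mu$ is one by \cite{Yau}.

\item[\bf(B)] \emph{The metrics $d_p$} (Darvas \cite[Theorem 2]{Da15}). Setting
$d_p(u,v)=\lim_kd_p(u_k,v_k)$, for any $u_k,v_k\in\cH$ decreasing to $u,v$, defines a metric on
$\cH_0$. The weak geodesic between two distinct points of $\cH$ is a $d_p$--geodesic.

\item[\bf(C)] \emph{Convexity} (Berndtsson \cite[Theorems 1.1, 1.2]{Be15}). Along a subgeodesic,
$t\mapsto\cL_1(w_t)$ is convex. If it is affine on an open interval and $X$ has no non-zero
holomorphic vector field, then $\omega_{w_t}$ is constant on that interval.

\item[\bf(D)] \emph{Equicontinuity} (Ko\l odziej \cite{Ko}, see also \cite[Theorem A*]{DDG}). For
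each $B>0$, the continuous $u\in\cH_0$ with $\|u\|\le B$ and $\MA(u)\le e^B\mu$ form an
equicontinuous, hence relatively compact, subset of $C^0(X)$.

\item[\bf(E)] \emph{Regularity} (Sz\'ekelyhidi--Tosatti \cite{SzT}). If $u\in\cH_0$ solves
$\MA(u)=e^{c-u}\mu$ with $c\in\mathbb R$, then $u$ is smooth. Hence $\omega_u$ is a
K\"ahler--Einstein metric.
\end{itemize}

If $w$ is a subgeodesic, then so is $\beta w$ for $\beta\in[0,1]$. By (C), every $\cL_\beta$ is
therefore convex along subgeodesics. We also have
\begin{equation}\label{dp}
d_p(u,v)\le\|u-v\|\qquad\text{for continuous }u,v\in\cH_0 .
\end{equation}
For $u,v\in\cH$ the right side bounds the length of the straight segment. The general case follows
because the approximations in (B) converge uniformly, by Dini's theorem.

\subsection{Estimates Along Geodesic Segments}

The following estimate takes over the role played in \cite{DH} by convexity of the K--energy.

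\begin{proposition}\label{chord}
The weak geodesic joining $w_0,w_\ell\in\cH$ satisfies $\MA(w_t)\le e^{\lambda(t)}\mu$, where
$$\lambda(t)=\Big(1-\frac t\ell\Big)\sup_X\rho(w_0)+\frac t\ell\sup_X\rho(w_\ell).$$
\end{proposition}

\begin{proof}
Take $w^\varepsilon$ and $\Theta$ as in \eqref{eps}, and regard $\rho=\rho(w^\varepsilon_t)$ as a
function on $\Sigma\times X$. By \eqref{eps} we have $\Ric\Theta=\pi^*\omega\ge0$, and the
holomorphic form $\eta=ds$ has squared length
$$|\eta|_\Theta^2=\frac{(n+1)\,i\,ds\wedge d\bar s\wedge\Theta^n}{\Theta^{n+1}}
=\frac{(n+1)V}{\varepsilon}\,e^{\rho}.$$
Write $\Delta_\Theta=\operatorname{tr}_\Theta\ddbar$. Bochner's formula gives
$\Delta_\Theta|\eta|^2=|\nabla\eta|^2+\Ric_\Theta(\eta,\bar\eta)\ge|\nabla\eta|^2$. Also
$\partial|\eta|^2=\langle\nabla\eta,\eta\rangle$ has length at most $|\nabla\eta||\eta|$. Hence
$$\Delta_\Theta\,\rho=\frac{\Delta_\Theta|\eta|^2}{|\eta|^2}
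-\frac{\big|\partial|\eta|^2\big|^2}{|\eta|^4}\ge0 .$$
The function $\lambda(\operatorname{Re}s)$ is pluriharmonic and dominates $\rho$ on the boundary of
$\Sigma\times X$. By the maximum principle, $\MA(w_t^\varepsilon)\le e^{\lambda(t)}\mu$ for all
$t$. Now let $\varepsilon\to0$.
\end{proof}

We also need an elementary fact from \cite{Da17}. We include its proof, which uses the barriers of
\cite[Section 2.2]{Be15}.

\begin{proposition}\label{slopes}
Let $w$ be the weak geodesic from $w_0=0$ to $w_\ell=c\in\cH$. Put $m=\inf_Xc/\ell$ and
$M=\sup_Xc/\ell$. Then, for $0\le t'<t\le\ell$,
$$\inf_Xw_t=mt,\qquad\sup_Xw_t=Mt,\qquad m\le\frac{w_t-w_{t'}}{t-t'}\le M.$$
\end{proposition}

\begin{proof}
Comparison with the subgeodesics $mt$ and $c-M(\ell-t)$, and convexity in $t$, give
$$\max\{mt,\ c-M(\ell-t)\}\le w_t\le tc/\ell .$$
This proves the two equalities. By convexity, the difference quotient lies between $w_t/t\ge m$ and
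$(c-w_{t'})/(\ell-t')\le M$.
\end{proof}

\subsection{Estimates Along K\"ahler--Ricci Trajectories}

Let $t\mapsto r_t\in\cH_{AM}$ be a trajectory with $r_0=0$. Write $\rho_t=\rho(r_t)$ and
$\Delta=\operatorname{tr}_{\omega_{r_t}}\ddbar$. The flow equation says that
$\dot r_t-\rho_t-r_t$ is constant on $X$. Since $\int_X\dot r_t\MA(r_t)=\frac d{dt}AM(r_t)=0$, we get
\begin{equation}\label{scalar}
\dot r_t=\rho_t+r_t-a(t),\qquad a(t)=\int_X(\rho_t+r_t)\MA(r_t).
\end{equation}
Up to a constant, $a(t)$ is the K--energy of $r_t$. From $\dot\rho_t=\Delta\dot r_t$ we obtain its
familiar monotonicity:
$$a'(t)=\int_X\big(\Delta\dot r_t+\dot r_t+(\rho_t+r_t)\Delta\dot r_t\big)\MA(r_t)
=\int_X\dot r_t\,\Delta\dot r_t\,\MA(r_t)\le0 .$$
In particular $a(t)\le a(0)\le b$.

\begin{proposition}\label{flow}
The trajectory has the following properties.
\begin{itemize}
\item[(i)] If $\|r_t\|\le R$ for all $t\in[0,T]$, then $\rho_t\le3R+2n+b$ for all $t\in[0,T]$.
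\item[(ii)] $\cL_\beta(r_t)\le b+n(1-\beta)\sup_Xr_t$ for all $t\ge0$ and $\beta\in[0,1]$.
\item[(iii)] If $\sup_{t\ge0}\|r_t\|<\infty$, then $\cH$ contains a K\"ahler--Einstein potential.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Put $Q=\rho_t-r_t$. We have $\dot\rho_t=\Delta\rho_t+\Delta r_t$ and
$\Delta r_t=n-\operatorname{tr}_{\omega_{r_t}}\omega\le n$, so
$$(\partial_t-\Delta)Q=2\Delta r_t-\dot r_t\le2n-\dot r_t .$$
Consider a maximum point of $Q$ on $[0,T]\times X$. If $t=0$ there, then $Q\le b$. Otherwise
$\dot r_t\le2n$ at this point, and \eqref{scalar} gives $Q=\dot r_t+a(t)-2r_t\le2n+b+2R$. In both
cases $\rho_t=Q+r_t\le3R+2n+b$ on $[0,T]\times X$.

(ii) In the identity $AM(r_t)=0$, estimate $r_t$ by its supremum in the $n$ terms with $k\ge1$. This
gives $-\int_Xr_t\MA(r_t)\le n\sup_Xr_t$. As $\mu=e^{-\rho_t}\MA(r_t)$, Jensen's inequality yields
$$\cL_\beta(r_t)\le\int_X(\beta r_t+\rho_t)\MA(r_t)=a(t)-(1-\beta)\int_Xr_t\MA(r_t)
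\le b+n(1-\beta)\sup_Xr_t .$$

(iii) Put $\sigma_t=\cL_1(r_t)-r_t$, so that $e^{\sigma_t}\mu$ and $e^{\rho_t}\mu$ are both
probability measures. By the hypothesis and (i), there is a constant $B$ with
$\rho_t,\sigma_t\le B$ for all $t$. The function $\dot r_t$ differs from $\rho_t-\sigma_t$ by a
constant, and has mean zero for $e^{\rho_t}\mu$. Therefore
$$-\frac d{dt}\cL_1(r_t)=-\int_X\dot r_te^{\sigma_t}\mu
=\int_X(\rho_t-\sigma_t)(e^{\rho_t}-e^{\sigma_t})\mu
\ge e^{-B}\int_X(e^{\rho_t}-e^{\sigma_t})^2\mu .$$
Since $\cL_1(r_t)$ is bounded, the last integral tends to zero along a sequence of times. By (D),
along a subsequence $r_t$ converges uniformly to some $u\in\cH_0$. Then
$\MA(u)=e^{\cL_1(u)-u}\mu$, and (E) applies.
\end{proof}

\section{Proof of the Main Result}

We begin with a criterion for the existence of a limiting ray that does not involve the flow.

\begin{theorem}\label{ray}
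Let $c_j\in\cH_{AM}$ satisfy $\ell_j:=\|c_j\|\to\infty$ and $\rho(c_j)\le K\ell_j+K'$, with $K,K'$
independent of $j$. Let $[0,\ell_j]\ni t\mapsto u^j_t$ be the weak geodesic from $0$ to $c_j$. After
passing to a subsequence, $u^j$ converges locally uniformly on $[0,\infty)\times X$ to a curve
$t\mapsto u_t\in\cH_{0,AM}$ with the following properties.
\begin{itemize}
\item[(i)] $\|u_t\|=t$ and $\MA(u_t)\le e^{b+Kt}\mu$.
\item[(ii)] The numbers $\sup_Xc_j/\ell_j$ converge to some $M\in(0,1]$. Moreover
$\sup_Xu_t=Mt$, and $u_t-Mt$ is decreasing in $t$.
\item[(iii)] For every $p\ge1$, the curve $u$ is a $d_p$--geodesic ray. When $u^j$ and $u$ are run
at unit $d_p$--speed, $u^j$ converges to $u$ in $d_p$ at each fixed time.
\end{itemize}
\end{theorem}

\begin{proof}
We have $AM(u^j_t)=0$, and Propositions \ref{chord} and \ref{slopes} give
$$\|u^j_t\|=t,\qquad\|u^j_t-u^j_{t'}\|\le|t-t'|,\qquad
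\MA(u^j_t)\le e^{\,b+Kt+(K'-b)t/\ell_j}\mu .$$
By (D), for each $T$ and all large $j$ the $1$--Lipschitz maps $u^j:[0,T]\to C^0(X)$ take values in
a fixed compact set. The Arzel\`a--Ascoli theorem provides a subsequence converging locally
uniformly. The limit $u$ is a subgeodesic on every $[0,T]$, lies in $\cH_{0,AM}$, and satisfies (i).

By Proposition \ref{slopes}, $\sup_Xc_j/\ell_j=\sup_Xu^j_1\to\sup_Xu_1=:M\le1$. Passing to the limit
in that proposition gives all of (ii) except $M>0$. If $M\le0$, then $u_1$ is continuous,
non-positive and not identically zero. This gives the contradiction
$$0=AM(u_1)\le\frac1{(n+1)V}\int_Xu_1\,\omega^n<0 .$$

By (B), $u^j$ is a $d_p$--geodesic of speed $\gamma_j=d_p(0,u^j_1)$. By \eqref{dp},
$\gamma_j\to\gamma:=d_p(0,u_1)$ and $d_p(u_t,u_{t'})=\gamma|t-t'|$. Here $\gamma>0$ because
$u_1\neq0$. Finally,
$$d_p(u^j_{t/\gamma_j},u_{t/\gamma})\le\Big|\frac t{\gamma_j}-\frac t\gamma\Big|
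+\|u^j_{t/\gamma}-u_{t/\gamma}\|\to0,$$
which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Replace $\omega$ by $\omega_{r_0}$ and each potential $u$ by $u-r_0$. This preserves $d_p$, and it
preserves $AM$ because $AM(r_0)=0$. It changes $\cF$ by a constant and does not affect the
divergence of the integral in (ii). So we may assume that $r_0=0$.

\medskip\noindent\emph{The ray.}
By Proposition \ref{flow}(iii), $\|r_t\|$ is unbounded. For each integer $j\ge1$, let $t_j$ be the
first time at which $\|r_t\|=j$. Then $t_j\to\infty$, and Proposition \ref{flow}(i) gives
$\rho(r_{t_j})\le3j+2n+b$. Apply Theorem \ref{ray} with $c_j=r_{t_j}$, $\ell_j=j$ and $K=3$. We
obtain a curve $t\mapsto u_t\in\cH_{0,AM}$ that is, for every $p\ge1$, a $d_p$--geodesic ray weakly
asymptotic to the trajectory.

Convexity of $\cL_\beta$ along $u^j$ and Proposition \ref{flow}(ii) give, for $t\le j$,
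$$\cL_\beta(u^j_t)\le\frac tj\,\cL_\beta(r_{t_j})
\le\frac{tb}j+n(1-\beta)\,t\,\frac{\sup_Xr_{t_j}}j .$$
Letting $j\to\infty$ along the subsequence, we arrive at
\begin{equation}\label{key}
\cL_\beta(u_t)\le n(1-\beta)Mt\qquad\text{for all }t\ge0,\ \beta\in[0,1].
\end{equation}

\medskip\noindent\emph{Proof of (i).}
With $\beta=1$, \eqref{key} says that the convex function $t\mapsto\cF(u_t)=\cL_1(u_t)$ is bounded
above on $[0,\infty)$. Hence it is decreasing. If it is not strictly decreasing, it is constant on an
open interval. When $X$ has no non-zero holomorphic vector field, (C) then shows that $\omega_{u_t}$
is constant on this interval. So is $u_t$, since $AM(u_t)=0$. This contradicts $\|u_t\|=t$.

\medskip\noindent\emph{Proof of (ii).}
Put $v_t=u_t-\sup_Xu_t=u_t-Mt$. By Theorem \ref{ray}, $v_t$ is decreasing in $t$, $\sup_Xv_t=0$ and
$v_t\ge-2t$. The non-empty compact sets $\{v_t=0\}$ are nested, so $u_\infty=\lim_{t\to\infty}v_t$
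vanishes at some point. Thus $u_\infty\in\PSH(X,\omega)$, and in particular it is finite almost
everywhere.

Let $\alpha=n/(n+1)$. In terms of $v_t$, inequality \eqref{key} reads
$$\int_Xe^{-\beta v_t}\mu\ge e^{(n+1)(\beta-\alpha)Mt}.$$
Fix $A>0$. For $t\ge(n+1)A$ we may take $\beta=\alpha+A/t\le1$, and we get
\begin{equation}\label{end}
\int_Xe^{-(\alpha+A/t)v_t}\mu\ge e^{(n+1)AM}.
\end{equation}
The integrand is at most $e^{2A}e^{-\alpha u_\infty}$, and it tends to $e^{-\alpha u_\infty}$ almost
everywhere as $t\to\infty$. If $e^{-\alpha u_\infty}$ were integrable, dominated convergence in
\eqref{end} would give
$$\infty>\int_Xe^{-\alpha u_\infty}\mu\ge e^{(n+1)AM}\qquad\text{for every }A>0 .$$
This is impossible because $M>0$. Since $\mu$ and $\omega^n$ are comparable, (ii) follows.
\end{proof}

\end{document}
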